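# Arbitrary Order and a Second-Order Barrier for the Lindbladian Dynamics of a Locally Purified Tensor Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** A locally purified density operator is evolved by brickwork layers of two-site quantum channels. Trotter splitting makes these layers accurate to second order, and numerical optimization of the gates has been seen to lower the error on small chains. We determine whether a free choice of gates can raise the order. It can if every site is subject to full-rank noise, however weak. For every $p$, a constant number of layers then reproduces a time step $\tau$ on $N$ sites with diamond-norm error $O(N\tau^{p+1})$, for arbitrary nearest-neighbor Hamiltonians and jump operators. At fixed $N$, the error vanishes at finite depth. Without such noise, second order is optimal in the worst case. For two-body loss, every circuit of $M$ arbitrary two-site channels has error $\Omega(t^3/M^2)$, even if global unitaries are free.

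## I. Introduction

A simulation of a dissipative many-body system should keep the density matrix positive. The Locally Purified Density Operator (LPDO) does so by construction [1,2], but it restricts the possible updates. In the algorithm of Werner et al. [2], each update is a quantum channel on two neighboring sites. The Trotter splitting into odd and even bonds has this form and is accurate to second order. By the Sheng–Suzuki theorem [3,4], splittings of higher order need negative time steps, which are not channels.

Godinez-Ramirez, Milbradt and Mendl [5] observed that the gates need not be exponentials of the bond terms. They treated the gates as free isometries and minimized the error numerically on four sites, gaining more than an order of magnitude for one noise model and much less for another. It remained open whether the order can exceed two, and how the attainable error depends on the model. The Sheng–Suzuki theorem does not decide this, since it only varies the time steps.

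Other high-accuracy methods leave this architecture. Completely positive integrators use Kraus operators acting on the whole chain [6,7]. Quantum algorithms use environment registers or random circuits [8], or quasi-probabilistic sampling [9]. The best of them reach error $\epsilon$ at depth $t\,\mathrm{polylog}(Nt/\epsilon)$ by keeping ancillas coherent across many gates [10,11]. For plain circuits of two-site channels, the best general guarantee we know of is still the second-order depth $O(t(Nt/\epsilon)^{1/2})$ [12].

In this work, we lower the exponent $1/2$ to $1/p$, for every $p$, on an open dense set of nearest-neighbor models. We also prove that it cannot be lowered for all models, whatever gates are chosen.

Several ingredients are borrowed. Commutator corrections to forward splittings are studied in [13,14], and [14] traces the classical barrier to a control-theoretic obstruction. Positive schemes built from quadrature rules come from [15]. We use the locality argument of Childs and Su [16] and a determinant bound of Wolf and Cirac [17]. The new steps are the exact synthesis of the corrections from two-site channels and a lower bound that assumes nothing about the gates.

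We fix notation in § II and state the results in § III. The construction is given in § IV and the lower bound in § V. Three lemmas are proved in the appendices.

## II. Background

### A. Tensor networks and open quantum systems

We consider $N$ sites of dimension $d\ge2$, on an open chain or on a ring with $N$ even. The generator $\mathcal L$ is a sum of Lindblad generators on bonds. Each may contain a Hamiltonian and any number of dissipators $\rho\mapsto L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$.

**Definition II.1** (Channel circuit). A *gate* is an arbitrary completely positive trace-preserving map on two neighboring sites. A *circuit of depth $m$* consists of $m$ layers of gates, alternately on odd and even bonds. Different gates share no ancillas, measurement records or random numbers. The optimal error is

$$\varepsilon_m(\mathcal L,t)=\min_{\Phi\text{ of depth }m}\|\Phi-e^{t\mathcal L}\|_\diamond .\tag{1}$$

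Every such circuit acts on an LPDO by contracting Kraus tensors into the purification [2]. This is the ansatz of [5] at maximal Kraus rank, with the two extensions proposed there: gates may be complex and may vary along a layer. At fixed $N$, the Frobenius cost of [5] is equivalent to the diamond norm. For bounded bond terms and $m\ge3$, Trotter splitting gives [2,12]

$$\varepsilon_m(\mathcal L,t)=O(Nt^3/m^2).\tag{2}$$

### B. Local generators

An *interval* $I$ is a connected set of sites. Let $\mathfrak g(I)$ be the real Lie algebra of Hermiticity-preserving, trace-annihilating superoperators on $I$. Its elements need not generate channels.

A *Weyl string* is a tensor product of clock-and-shift operators, taken up to a phase. For qubits it is a Pauli string. Its *weight* is the number of nontrivial factors. We set

$$\mathcal D_P(\rho)=P\rho P^\dagger-\rho .$$

All the $\mathcal D_P$ commute. The depolarizing generator $\mathcal D^{[\ell]}$ is the sum of $\mathcal D_P$ over the strings on site $\ell$. We write $\mathcal D^{[I]}=\sum_{\ell\in I}\mathcal D^{[\ell]}$, and $\mathcal D$ for the sum over all sites.

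## III. Formulation

**Definition III.1** (Noise floor). The generator $\mathcal L$ has *noise floor* $\lambda\in(0,1]$ if

$$\mathcal L=\lambda\mathcal D+\sum_\ell\mathcal B_\ell ,\tag{3}$$

where each $\mathcal B_\ell$ is a Lindblad generator on bond $\ell$ with $\|\mathcal B_\ell\|_\diamond\le1$.

The norm condition only fixes the unit of time. A floor exists whenever every site has a dissipator with positive definite Kossakowski matrix, as for qubits with relaxation, excitation and dephasing. It also exists whenever every bond term has a positive definite Kossakowski matrix, which is an open and dense condition.

**Theorem 1** (Arbitrary order). *Fix $d$, $p\ge2$ and $\lambda$. There are constants $m,\tau_0,C$, depending only on these, such that every $\mathcal L$ with noise floor $\lambda$ on any number of sites satisfies*

$$\varepsilon_m(\mathcal L,\tau)\le CN\tau^{p+1},\qquad 0<\tau\le\tau_0 .\tag{4}$$

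*If $m$ and $\tau_0$ may also depend on $N$, then $\varepsilon_m(\mathcal L,\tau)=0$ for $0<\tau\le\tau_0$.*

Concatenating steps gives error $\epsilon$ at time $t$ with depth $O(1+t+t(Nt/\epsilon)^{1/p})$. On a fixed chain, $e^{t\mathcal L}$ is exactly a circuit of depth $O(1+t)$.

**Theorem 2** (Second-order barrier). *Let $N\ge3$. Let $\mathcal L$ have no Hamiltonian and the single jump operator $L_\ell=|00\rangle\langle11|$ on each active bond, where either*

1. *$d\ge2$ and the active bonds are $(1,2)$ and $(2,3)$, or*
2. *$d\ge3$ and every bond is active.*

*There are $c,t_0>0$, depending only on $N$ and $d$, with the following property. If $\Phi$ is a composition of $M\ge1$ two-site channels, on arbitrary pairs of sites, and any number of $N$-site unitaries, then*

$$\|\Phi-e^{t\mathcal L}\|_\diamond\ge c\,\frac{t^3}{M^2},\qquad 0<t\le t_0 .\tag{5}$$

Together with Eq. (2), this gives $\varepsilon_m=\Theta(t^3/m^2)$ at fixed $N$ and $d$, for $m\ge3$ and $t\le t_0$. On a ring, the second model is real, purely dissipative and translation invariant, as assumed in [5].

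Adding $\lambda\mathcal D$ changes the evolution by $O(\lambda t)$. An exact circuit for the noisy model therefore needs $M=\Omega(t/\sqrt\lambda)$ gates, so the constants in Theorem 1 must depend on $\lambda$.

## IV. Algorithm

A Trotter error term of order $\tau^k$ can occupy $k+1$ sites, while the noise floor can only absorb a small term of that order on $k$ sites. We first make the second statement precise. We then build an ansatz whose errors are narrow enough, and cancel them order by order.

### A. Spending the noise floor

**Lemma 1** (Exact synthesis). *For each $r$ there are $c_r>0$ and $m_r$, depending only on $r$ and $d$, with the following property. If $|I|=r$, $0<s\le c_r$ and $\mathcal E\in\mathfrak g(I)$ satisfies $\|\mathcal E\|_\diamond\le c_rs^r$, then*

$$e^{\mathcal E}e^{s\mathcal D^{[I]}}$$

*is exactly a composition of at most $m_r$ one-site and nearest-neighbor channels inside $I$.*

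The proof is in Appendix A.

### B. Creating the ansatz

Let $X_0,\dots,X_q$ be noncommuting letters. A *forward product* is a finite product of factors $e^{c\tau X_a}$ with $c>0$.

**Lemma 2.** *Fix $p$ and $q$. There are $\kappa>0$ and, for each integer $n\ge1$, a forward product $S_0(\tau)$ with leftmost factor $e^{\kappa\tau X_0}$ such that*

$$S_0'S_0^{-1}=\sum_aX_a+\sum_{k\ge2}\tau^{k-1}G_k ,\tag{6}$$

*where $G_k$ is a homogeneous Lie polynomial of degree $k$ and, for $2\le k\le p$,*

*(a) every multihomogeneous component of $G_k$ without a repeated letter vanishes;*

*(b) every component of $G_k$ without $X_0$ is $O(1/n)$.*

*Proof.* Write $\equiv$ for equality modulo the ideal spanned by words that repeat a letter or are longer than $p$. Take a Gauss–Radau rule that is exact up to degree $p-1$, with nodes $0<s_1<\dots<s_h=1$ and positive weights $w_i$. For a forward product $T$ and a new letter $X$, define

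$$\mathsf I_X[T](\tau)=e^{w_h\tau X}\,T((s_h-s_{h-1})\tau)\cdots e^{w_1\tau X}\,T(s_1\tau).$$

Suppose $T(\tau)\equiv e^{\tau Y}$, where $Y$ is the sum of the old letters. Only terms of degree at most one in $X$ survive, so

$$\mathsf I_X[T]\equiv e^{\tau Y}+\tau\sum_iw_i\,e^{(1-s_i)\tau Y}Xe^{s_i\tau Y}\equiv e^{\tau(X+Y)} .$$

The last step is Duhamel's formula, whose integrand is a polynomial of degree at most $p-1$ modulo the ideal.

Set $T_1=e^{\tau X_1}$ and $T_a=\mathsf I_{X_a}[T_{a-1}]$ for $2\le a\le q$. Put

$$T^{(n)}(\tau)=T_q(\tau/n)^n,\qquad S_0=\mathsf I_{X_0}[T^{(n)}],\qquad\kappa=w_h .$$

Then $S_0\equiv e^{\tau\sum_aX_a}$, which gives (a). The degree-$k$ part of $\log T^{(n)}$ is $n^{1-k}$ times that of $\log T_q$. Setting $X_0=0$ therefore turns $S_0$ into $e^{\tau(X_1+\dots+X_q)}+O(1/n)$ through degree $p$, which gives (b). ∎

Color the bonds greedily with $q=2p+1$ colors, so that distinct bonds in a common interval of at most $p+1$ sites have different colors. Substitute $X_0=\lambda\mathcal D$, and let $X_a$ be the sum of the $\mathcal B_\ell$ of color $a$. Each factor of $S_0$ is then a product of channels on disjoint bonds or sites.

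For $2\le k\le p$, expanding $G_k$ gives nested commutators of $k$ local terms. Such a commutator vanishes unless the supports form an interval. In a surviving commutator, a repeated color is thus a repeated bond.

A commutator with $b$ distinct bonds acts on at most $b+1$ sites. By (a), we have $b\le k-1$ if $X_0$ is absent and $b\le k-2$ otherwise. Using (b), we conclude:

$$G_k\text{ is a sum of terms on at most }k\text{ sites, and those on }k\text{ sites are }O(1/n).\tag{7}$$

The number of terms per interval, and the constant in $O(1/n)$, depend only on $p$.

### C. Correcting the ansatz

For each $2\le k\le p$ and each interval with $|I|\le k$, introduce a block

$$\mathcal C_{k,I}(\tau)=e^{\tau^k\mathcal E_{k,I}}\,e^{\mu\tau\mathcal D^{[I]}},\qquad\mu=\kappa\lambda/p^3,$$

with $\mathcal E_{k,I}\in\mathfrak g(I)$ still to be chosen. Each site lies in fewer than $p^3/2$ blocks. The unused floor

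$$\mathcal D'=\kappa\lambda\mathcal D-\mu\sum_{k,I}\mathcal D^{[I]}$$

therefore contains every $\mathcal D^{[\ell]}$ with coefficient at least $\mu$. Write $S_0=e^{\kappa\lambda\tau\mathcal D}\,T$ and define

$$S(\tau)=e^{\tau\mathcal D'}\Big(\prod_{k,I}\mathcal C_{k,I}(\tau)\Big)T(\tau).\tag{8}$$

The blocks are arranged in a bounded number of layers of disjoint intervals.

Moving the depolarizing factors to the right gives $S=AS_0$. Here $A$ is the product of the $e^{\tau^k\mathcal E_{k,I}}$, each conjugated by exponentials of on-site terms. Hence

$$\mathcal G:=S'S^{-1}=A'A^{-1}+A\,(S_0'S_0^{-1})\,A^{-1}$$

has constant term $\mathcal L$. For $2\le k\le p$, its coefficient of $\tau^{k-1}$ is

$$k\sum_I\mathcal E_{k,I}+G_k+\mathcal R_k .\tag{9}$$

The remainder $\mathcal R_k$ is a combination of nested commutators of total degree $k$. Each contains at least one $\mathcal E_{j,I}$ with $j<k$, which has degree $j$. Its other constituents are of the same kind, or on-site terms of degree one, together with at most one local term from Eq. (6). Terms of $G_j$ have degree $j$, and $\mathcal B_\ell$ has degree one.

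Every constituent occupies at most as many sites as its degree, except for $\mathcal B_\ell$, which occupies two. In a nonzero commutator, each further constituent overlaps the earlier ones. All terms of $\mathcal R_k$ therefore occupy at most $k-1$ sites, with one exception: the commutators $[\mathcal E_{k-1,I},\mathcal B_\ell]$ with $|I|=k-1$ can occupy $k$ sites. These appear with coefficient one.

The construction can now be summarized.

> **Algorithm 1: A time step of order $p$**
>
> 1. Color the bonds and build $S_0$ from Lemma 2.
> 2. For $k=2,\dots,p$, set $\mathcal E_{k,I}$ equal to $-1/k$ times the sum of the terms of $G_k+\mathcal R_k$ that occupy $I$.
> 3. Compile each block of Eq. (8) by Lemma 1.

Step 2 makes the coefficients (9) vanish. By statement (7) and induction on $k$,

$$\|\mathcal E_{k,I}\|_\diamond\le\begin{cases}C_1/n,&|I|=k,\\ C_2,&|I|<k,\end{cases}$$

where $C_1$ depends only on $p$, and $C_2$ only on $p,n,d$.

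Choose $n$ so that $C_1/n\le c_k\mu^k$ for all $k\le p$. Then choose $\tau_0\le1$ so that $\mu\tau_0\le c_r$ for all $r\le p$, and $C_2\tau_0\le c_r\mu^r$ for all $r<p$. For $\tau\le\tau_0$, every block satisfies the hypotheses of Lemma 1 with $s=\mu\tau$.

Any layer of disjoint gates fits into one odd and one even layer. Thus $S(\tau)$ is a circuit whose depth depends only on $d,p,\lambda$.

### D. Approximation error

*Proof of Theorem 1.* We argue as in [16]. The product (8) has $O(N)$ local analytic factors in a bounded number of layers. The generator $\mathcal G(\tau)$ is the sum of their logarithmic derivatives, each conjugated by the factors to its left.

Only boundedly many factors affect each summand, so its $p$-th derivative is bounded on $[0,1]$ independently of $N$. The Taylor coefficients of $\mathcal G-\mathcal L$ vanish below order $p$. Hence $\|\mathcal G(\tau)-\mathcal L\|_\diamond\le CN\tau^p$. In Duhamel's formula

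$$S(\tau)-e^{\tau\mathcal L}=\int_0^\tau e^{(\tau-s)\mathcal L}\,(\mathcal G(s)-\mathcal L)\,S(s)\,ds,$$

both outer factors are channels. This proves Eq. (4).

For the exact statement, take $p=N$. For small $\tau$ we have $e^{\tau\mathcal L}=e^{\mathcal E}S(\tau)$, where $\mathcal E$ is Hermiticity preserving and trace annihilating with $\|\mathcal E\|_\diamond=O(\tau^{N+1})$. The leftmost factor of Eq. (8) contains $e^{\mu\tau\mathcal D}$. Once $\|\mathcal E\|_\diamond\le c_N(\mu\tau)^N$, Lemma 1 on the whole chain makes $e^{\mathcal E}e^{\mu\tau\mathcal D}$ a circuit. ∎

## V. The second-order barrier

We now prove Theorem 2. The idea is that the survival probabilities of a circuit trace a polygon on one side of a parabola. The exact evolution follows the parabola itself, and the area between the two bounds the error from below.

In this section and in Appendices B and C, implied constants depend only on $N$ and $d$. In particular, they do not depend on $M$. We put $\epsilon=\|\Phi-e^{t\mathcal L}\|_\diamond$ and take $t$ small. We may assume $\epsilon\le t^3$, since otherwise Eq. (5) holds with $c=1$.

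### A. The target channel

Let $K=\sum_\ell L_\ell^\dagger L_\ell$ and $W_*=e^{-tK/2}$, both diagonal. By the Dyson expansion, the Kraus operators of $e^{t\mathcal L}$ can be taken to be $W_*$ and elements of

$$\mathcal N=\operatorname{span}\{\text{products of factors }e^{-sK/2}\text{ and at least one }L_\ell\}.$$

Every element of $\mathcal N$ has zero diagonal and annihilates the vacuum $v=|0\cdots0\rangle$.

For $s_i\in\{0,1\}$, let $|s_1s_2s_3\rangle$ denote the basis state whose other sites are in level $d-1$. In both models, only $L_1$, $L_2$ and their adjoints act on these states, and at most one jump can occur:

$$110\xrightarrow{L_1}000,\qquad011\xrightarrow{L_2}000,\qquad111\xrightarrow{L_1}001,\qquad111\xrightarrow{L_2}100 .$$

Let $\Pi_2$ project onto the span of $|110\rangle$ and $|011\rangle$, and $\Pi_3$ onto $|111\rangle$. The list shows that

$$[F^\dagger F,\Pi_2]=[F^\dagger F,\Pi_3]=0\qquad\text{for all }F\in\mathcal N .\tag{10}$$

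We test a map $\Lambda$ through the coherence

$$\mathsf C(\Lambda)=\langle000|\Lambda(|110\rangle\langle111|)|001\rangle+\langle000|\Lambda(|011\rangle\langle111|)|100\rangle .$$

Integrating over the jump time gives

$$\mathsf C(e^{t\mathcal L})=2\int_0^te^{-s/2}e^{-s}\,ds=\tfrac43\big(1-e^{-3t/2}\big).\tag{11}$$

### B. Rigidity of the gates

Absorb the unitaries into the $M$ channels, and keep calling the results gates. Their Kraus operators have the form $U(k\otimes\mathbb I)U'$, with $k$ on two sites and $U,U'$ fixed for each gate. Locality enters only through the following consequence.

> **(★)** If $E$ is a Kraus operator of a gate, every eigenvalue of $E^\dagger E$ has multiplicity at least $d^{N-2}$.

**Lemma 3** (No-jump operator). *One can choose Kraus operators $E_{j,0},E_{j,1},\dots$ for each gate $j$ so that the following holds. Let $W=E_{M,0}\cdots E_{1,0}$, and let $F$ range over all other products $E_{M,i_M}\cdots E_{1,i_1}$. Then, with distances in Frobenius norm,*

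$$\sum_F\operatorname{dist}(F,\mathcal N)^2=O(\epsilon),\qquad W=W_*+Z+O(\epsilon),$$

*where $Z\in\mathcal N$ and $\|Z\|=O(\sqrt\epsilon)$.*

The proof is in Appendix B. We call a nonzero Kraus index a *jump* and define

$$W_j=E_{j,0}\cdots E_{1,0},\qquad\Gamma_j=W_j^\dagger W_j,\qquad\Delta_j=\Gamma_{j-1}-\Gamma_j .$$

Then $\mathbb I=\Gamma_0\ge\dots\ge\Gamma_M=\mathbb I-O(t)$. Moreover, $\Delta_j$ is the sum of $F^\dagger F$ over the products whose first jump is at gate $j$. Since $Z$ has zero diagonal,

$$\text{the diagonal entries and determinant of }\Gamma_M\text{ equal those of }e^{-tK}\text{ up to }O(\epsilon).\tag{12}$$

For $i=2,3$, let $\gamma$ and $\delta$ be the compressions of $\Gamma_{j-1}$ and $\Delta_j$ to the range of $\Pi_i$. The relative loss caused by gate $j$ is

$$\alpha_j^{(i)}=\gamma^{-1/2}\,\delta\,\gamma^{-1/2}.$$

**Lemma 4** (One loss rate per gate). *There are $a_j,\eta_j\ge0$ with $\sum_ja_j=O(t)$ and $\sum_j\eta_j=O(\epsilon)$ such that every eigenvalue of $\alpha_j^{(2)}$ and $\alpha_j^{(3)}$ lies in $[0,a_j]$, within $\eta_j$ of an endpoint.*

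The proof is in Appendix C.

### C. A polygon and a parabola

*Proof of Theorem 2.* Interpolate the $\Gamma_j$ linearly to $\Gamma(s)$, $0\le s\le M$, and set

$$x=\tfrac12\operatorname{tr}\Pi_2\Gamma,\qquad y=\operatorname{tr}\Pi_3\Gamma,\qquad g=x^2-y .$$

Both $x$ and $y$ are nonincreasing and equal to $1-O(t)$. Let $\Delta x_j,\Delta y_j\ge0$ be their decrements at gate $j$. We have $g(0)=0$, and statement (12) gives

$$x(M)=e^{-t}+O(\epsilon),\qquad g(M)=O(\epsilon).\tag{13}$$

*Step 1: the coherence.* Split $\Phi$ according to the first jump. The no-jump term contributes $O(\epsilon)$ to $\mathsf C$, because it involves two off-diagonal entries of $W$. By Cauchy–Schwarz, the term with first jump at gate $j$ contributes at most

$$\sqrt{\operatorname{tr}\Pi_2\Delta_j\;\operatorname{tr}\Pi_3\Delta_j}=\sqrt{2\Delta x_j\Delta y_j}$$

in modulus. With Eq. (11),

$$\tfrac43\big(1-e^{-3t/2}\big)\le\sum_j\sqrt{2\Delta x_j\Delta y_j}+O(\epsilon).\tag{14}$$

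Define the slacks

$$\sigma_j=\frac12\int_{j-1}^j\Big(x^{1/4}\sqrt{2\Delta x_j}-x^{-1/4}\sqrt{\Delta y_j}\Big)^2ds,\qquad\sigma=\sum_j\sigma_j .$$

Expand the square, use $|\dot y|=2x|\dot x|+\dot g$, and integrate by parts:

$$\begin{aligned}\sigma+\sum_j\sqrt{2\Delta x_j\Delta y_j}&=\int_0^M\Big(\sqrt x\,|\dot x|+\frac{|\dot y|}{2\sqrt x}\Big)ds\\&=\tfrac43\big(1-x(M)^{3/2}\big)+\frac{g(M)}{2\sqrt{x(M)}}-\frac14\int_0^Mg\,x^{-3/2}|\dot x|\,ds .\end{aligned}$$

Equations (13) and (14) now imply

$$\sigma+\frac14\int_0^Mg\,x^{-3/2}|\dot x|\,ds\le O(\epsilon).\tag{15}$$

*Step 2: the path stays on one side of the parabola.* Fix $j$, and let $k_i$ count the eigenvalues of $\alpha_j^{(i)}$ above $a_j/2$. Thus $k_2\in\{0,1,2\}$ and $k_3\in\{0,1\}$. Lemma 4 gives

$$2\Delta x_j=(1+O(t))\,k_2a_j+O(\eta_j),\qquad\Delta y_j=(1+O(t))\,k_3a_j+O(\eta_j).$$

If $k_2\ne k_3$, then $|\sqrt{k_2}-\sqrt{k_3}|\ge\sqrt2-1$. For small $t$, the bracket in $\sigma_j$ then has modulus at least $\frac13\sqrt{a_j}-O(\sqrt{\eta_j})$. In all cases,

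$$|k_2-k_3|\,a_j=O(\sigma_j+\eta_j).\tag{16}$$

Let $z(s)$ be the determinant of the compression of $\Gamma(s)$ to the range of $\Pi_2$. Then $z\le x^2$ by the inequality of arithmetic and geometric means. For $0\le u\le1$,

$$z(j-1+u)=z(j-1)\det\big(\mathbb I-u\alpha_j^{(2)}\big),\qquad y(j-1+u)=y(j-1)\big(1-u\alpha_j^{(3)}\big).$$

By Lemma 4 and Eq. (16), $\log(y/z)$ varies by $O(\sigma_j+\eta_j)$ along this segment. It starts at zero, so $y-z\le O(\sigma+\epsilon)$ throughout. Hence

$$g+\theta\ge0\quad\text{on }[0,M],\qquad\text{for some }0\le\theta=O(\sigma+\epsilon).$$

*Step 3: the area.* Add $\frac\theta4\int x^{-3/2}|\dot x|\,ds=O(t)(\sigma+\epsilon)$ to both sides of Eq. (15). For small $t$, the term $\sigma$ on the left absorbs $O(t)\sigma$. Since $x\le1$, we obtain

$$\int_0^M(g+\theta)\,|\dot x|\,ds\le O(\epsilon).$$

On a segment with $\Delta x_j>0$, $y$ is an affine function of $x$. So $g+\theta$ is a nonnegative monic quadratic in $x$. Its integral equals $\Delta x_j$ times its midpoint value plus $\Delta x_j^3/12$. By convexity,

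$$O(\epsilon)\ge\frac1{12}\sum_j\Delta x_j^3\ge\frac{(1-x(M))^3}{12M^2}\ge\frac{t^3}{96M^2}.$$

The last step uses Eq. (13) and $\epsilon\le t^3$. This proves Eq. (5). ∎

## VI. Conclusion and Outlook

The order attainable by the two-site channel ansatz depends on the noise model. With any positive noise floor, every order is attainable at a depth independent of the system size, and on a fixed chain the optimal error is zero at finite depth. For two-body loss, no optimization can improve on Trotter splitting by more than a factor depending only on $N$ and $d$. For these models at fixed $N$ and small $t$, the ansatz needs $\Theta(\epsilon^{-1/2})$ gates, whereas polylogarithmically many suffice with ancillas [10,11].

These results are asymptotic. The depth in Theorem 1 grows quickly with $p$ and $1/\lambda$, and we make no claim that Algorithm 1 beats the optimized circuits of [5] at small depth. Its gates are complex and vary along a layer. Errors from truncating the LPDO are a separate matter.

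The two benchmark models of [5] have no noise floor and are not among the models of Theorem 2, so their exact order remains open. A criterion covering all models without a floor would settle this. It would also be interesting to extend the barrier to a translation-invariant chain of qubits.

## Appendix A: Proof of Lemma 1

Here "bounded" means bounded in terms of $r$ and $d$.

**Elementary channels.** Call a channel on $I$ *elementary* if its Kraus operators lie in the algebra generated by two Weyl strings. We show that it is a bounded composition of gates. This is clear for $r=1$, so let $r\ge2$.

The two strings generate a group $H$ modulo phases, and $|H|$ divides $d^2$. All nontrivial strings are traceless. The algebra therefore acts on $(\mathbb C^d)^{\otimes r}$ with the character of $d^r/|H|$ copies of its regular representation.

This number is a multiple of $d^{r-2}$, so a unitary moves the algebra onto two neighboring sites. Only finitely many such unitaries are needed. Each is an exact finite product of two-site unitaries [18], which swaps make nearest-neighbor.

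Let $\mathcal F=\sum_{R\ne\mathbb I}\mathcal D_R$, summed over all strings on $I$. Since the $\mathcal D_R$ commute,

$$e^{\mathcal E}e^{s\mathcal D^{[I]}}=\big(e^{\mathcal E}e^{\eta\mathcal F}\big)\,e^{s\mathcal D^{[I]}-\eta\mathcal F}.\tag{A1}$$

We realize both factors with $\eta$ proportional to $s^r$.

**The second factor.** Call a real combination of the $\mathcal D_R$ *admissible* if it is a bounded sum of such combinations whose exponentials are elementary channels. Nonnegative combinations are admissible. We claim that there are constants $h_w$ and $0<b_w\le1$ such that

$$h_wv\,\mathcal D^{[I]}-b_wv^w\,\mathcal D_R\quad\text{is admissible}\tag{A2}$$

for all $0<v\le1$ and all $R\neq\mathbb I$ of weight at most $w$. For $w=1$, take $h_1=b_1=1$.

For the induction step, write $R=PQ$, where $Q$ acts on one site and $P$ acts on at most $w$ other sites. Put $u=b_wv^w$ and

$$\mathcal J=u\sum_{P'\in\langle P\rangle}\mathcal D_{P'}+v\sum_{Q'\in\langle Q\rangle}\mathcal D_{Q'},$$

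where the sums run over the cyclic groups generated by $P$ and $Q$. The total jump rate is at most $2d$. Hence $e^{\mathcal J}$ applies each string $P'Q'$ with probability at least $e^{-2d}uv$.

For $0\le\theta\le\frac12$, composing with $e^{-\theta\mathcal D_R}$ changes each probability by at most $e^{2\theta}-1\le4\theta$. For $\theta=e^{-2d}uv/4$, the map $e^{\mathcal J-\theta\mathcal D_R}$ is thus still an elementary channel.

Add the admissible combination (A2) for each nontrivial $P'\in\langle P\rangle$, which cancels the rates $u$. Then add nonnegative on-site terms. This proves the claim with $h_{w+1}=dh_w+1$ and $b_{w+1}=e^{-2d}b_w/4$.

Summing (A2) with $w=r$ over all $R\ne\mathbb I$ shows that $s\mathcal D^{[I]}-\eta\mathcal F$ is admissible for $s\le1$ and $\eta=b\,s^r$, with a constant $b>0$.

**The first factor.** For nontrivial strings $P\ne Q$, list the following generators as $\mathcal A_1,\dots,\mathcal A_\nu$:

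- the dissipators of $P$, $P\pm Q$ and $P\pm iQ$;
- the Hamiltonian generators of $\pm(P+P^\dagger)$ and $\pm i(P-P^\dagger)$.

Each generates a semigroup of elementary channels. Every element of $\mathfrak g(I)$ has the Lindblad form with a Hermitian, not necessarily positive, Kossakowski matrix [19]. So the $\mathcal A_i$ span $\mathfrak g(I)$. In their sum, the Hamiltonians and cross terms cancel, leaving $\mathcal F=a\sum_i\mathcal A_i$ with $a>0$.

The map $f(\vartheta)=\prod_ie^{\vartheta_i\mathcal A_i}$ takes values in $\mathrm{id}+\mathfrak g(I)$ and has surjective differential at zero. Choose a linear right inverse $\iota$ of this differential with $\iota(\mathcal F)=(a,\dots,a)$. The inverse function theorem for $f\circ\iota$ gives

$$e^{\mathcal E}e^{\eta\mathcal F}=f(\vartheta),\qquad\vartheta_i=a\eta+O(\|\mathcal E\|_\diamond+\eta^2).$$

All $\vartheta_i$ are positive when $\eta$ and $\|\mathcal E\|_\diamond/\eta$ are small enough. Both conditions hold for a suitable $c_r$. Both factors of Eq. (A1) are then bounded compositions of elementary channels. ∎

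## Appendix B: Proof of Lemma 3

**Dominant Kraus operators.** Let $D=d^N$, and let $\omega_j$ be the normalized Choi state of the $j$-th gate $\Phi_j$. The inequality of arithmetic and geometric means, applied to the squared singular values of $\Phi_j$, gives [17]

$$|\det\Phi_j|^{2/D^2}\le\operatorname{tr}\omega_j^2\le\|\omega_j\|.$$

Since $\Phi=\mathrm{id}+O(t)$, we have $\prod_j\|\omega_j\|\ge1-O(t)$. Hence $\sum_j(1-\|\omega_j\|)=O(t)$.

The top eigenvector of $\omega_j$ defines a Kraus operator $\hat E_j$ with $\operatorname{tr}(\mathbb I-\hat E_j^\dagger\hat E_j)=D(1-\|\omega_j\|)$. Therefore

$$\sum_j\|\mathbb I-\hat E_j^\dagger\hat E_j\|=O(t).$$

Give each gate its own Stinespring environment, and let $\hat e_j$ be the unit vector that selects $\hat E_j$. For any $j$ and any input to the gates after $j$, their environments are found in $\bigotimes_{i>j}\hat e_i$ with probability $1-O(t)$.

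**Choice of gauge.** Let $\Omega$ be the unnormalized vector of all environments obtained by taking the input $v$ and projecting the output onto $v$. The target fixes the vacuum, so $\|\Omega\|^2\ge1-\epsilon$.

Choose a product unit vector $e=\bigotimes_je_j$ that maximizes $|\langle e|\Omega\rangle|$. Complete each $e_j$ to an orthonormal basis. This defines the $E_{j,i}$, with index $0$ belonging to $e_j$. We fix the phase so that $\omega:=\langle v|W|v\rangle=\langle e|\Omega\rangle>0$. By maximality, the components of $\Omega$ with exactly one jump vanish.

The vector $\hat e=\bigotimes_j\hat e_j$ has overlap $1-O(t)$ with $\Omega$, and hence so does $e$. It follows that $\prod_j|\langle e_j|\hat e_j\rangle|\ge1-O(t)$. For every $j$, the projectors onto $\bigotimes_{i>j}e_i$ and $\bigotimes_{i>j}\hat e_i$ thus differ by $O(\sqrt t)$. For small $t$, the probability of any jump after gate $j$ is then at most $\frac12$, whatever the state at that point.

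Let $w=1-\|Wv\|^2$ be the probability of at least one jump on input $v$. The probability of at least two is at most $w/2$. Hence

$$1-\epsilon\le\|\Omega\|^2\le\omega^2+w/2,\qquad\omega^2\le1-w .$$

This gives $w\le2\epsilon$ and $\omega=1-O(\epsilon)$. With $c_F=\langle v|F|v\rangle$, we also have $\sum_F|c_F|^2\le2\epsilon$.

**Distance from $\mathcal N$.** Let $\phi$ be a linear functional of unit norm that vanishes on $\mathcal N$. Then

$$\tilde\phi(E)=\phi(E)-\phi(W_*)\langle v|E|v\rangle$$

vanishes on all Kraus operators of $e^{t\mathcal L}$. The sum of $|\tilde\phi(E)|^2$ over the Kraus operators of a map is linear in that map. It is therefore $O(\epsilon)$ for $\Phi$.

Combined with the bound on the $c_F$, this gives $\sum_F|\phi(F)|^2=O(\epsilon)$. Summing over an orthonormal basis of such functionals proves the first assertion.

**The operator $W$.** For every vector $\psi$, we have $e^{t\mathcal L}(\psi v^\dagger)v=W_*\psi$. Comparing with $\Phi(\psi v^\dagger)v$ gives

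$$W_*=\omega W+\sum_F\bar c_FF+O(\epsilon).$$

Split each $F$ into its projection onto $\mathcal N$ and a remainder. By Cauchy–Schwarz, the projections contribute an element of $\mathcal N$ of norm $O(\sqrt\epsilon)$, and the remainders contribute $O(\epsilon)$. This proves the second assertion. ∎

## Appendix C: Proof of Lemma 4

Set

$$A_j=\mathbb I-E_{j,0}^\dagger E_{j,0},\qquad a_j=\|A_j\|,\qquad\beta_j=\operatorname{tr}A_j-d^{N-2}a_j .$$

By (★), $\beta_j\ge0$ is the sum of the eigenvalues left after removing $d^{N-2}$ copies of $a_j$. We have $\Delta_j=W_{j-1}^\dagger A_jW_{j-1}$, so $0\le\Delta_j\le a_j\Gamma_{j-1}$. This places the spectrum of $\alpha_j^{(i)}$ in $[0,a_j]$. Also, $\sum_ja_j\le-\log\det\Gamma_M=O(t)$. Gates with $a_j=0$ need no further argument.

**The full state decays as fast as locality allows.** Let $f=|1\cdots1\rangle$. For each gate,

$$\frac{\det\Gamma_j}{\det\Gamma_{j-1}}\le(1-a_j)^{d^{N-2}}e^{-\beta_j},\qquad\frac{\langle f|\Gamma_j|f\rangle}{\langle f|\Gamma_{j-1}|f\rangle}\ge1-a_j .$$

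Multiplying over $j$ gives

$$\det\Gamma_M\le\langle f|\Gamma_M|f\rangle^{d^{N-2}}\,e^{-\sum_j\beta_j}.$$

In both models, $\operatorname{tr}K=d^{N-2}\langle f|K|f\rangle$. Statement (12) therefore forces $\sum_j\beta_j=O(\epsilon)$. Furthermore,

$$\big\|\Delta_j-a_j^{-1}\Delta_j\Gamma_{j-1}^{-1}\Delta_j\big\|=\big\|W_{j-1}^\dagger\big(A_j-A_j^2/a_j\big)W_{j-1}\big\|\le\beta_j .\tag{C1}$$

**The subspaces are almost invariant.** Let $\Pi$ be $\Pi_2$ or $\Pi_3$. Let $\epsilon_j$ be the sum of $\operatorname{dist}(F,\mathcal N)^2$ over the products whose first jump is at gate $j$. By Lemma 3, $\sum_j\epsilon_j=O(\epsilon)$.

Equation (10) implies $\|[F^\dagger F,\Pi]\|\le4\|F\|_2\operatorname{dist}(F,\mathcal N)$. Since $\operatorname{tr}\Delta_j=O(a_j)$, Cauchy–Schwarz gives

$$\|[\Delta_j,\Pi]\|=O\big(\sqrt{a_j\epsilon_j}\big),\qquad\|[\Gamma_j,\Pi]\|\le\sum_{i\le j}\|[\Delta_i,\Pi]\|=O(\sqrt\epsilon).$$

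By the Schur complement formula, $\Gamma_{j-1}^{-1}$ has off-diagonal blocks $O(\sqrt\epsilon)$, and its $\Pi$-block is $\gamma^{-1}+O(\epsilon)$. Hence

$$\Pi\Delta_j\Gamma_{j-1}^{-1}\Delta_j\Pi=\delta\gamma^{-1}\delta+O\big(a_j^2\epsilon+a_j\sqrt{a_j\epsilon\,\epsilon_j}+a_j\epsilon_j\big).$$

The error term is $O(a_j(a_j\epsilon+\epsilon_j))$. Compressing Eq. (C1) and conjugating by $\gamma^{-1/2}$ now gives, for $\alpha=\alpha_j^{(i)}$,

$$\|\alpha-\alpha^2/a_j\|=O(\beta_j+\epsilon_j+a_j\epsilon).$$

For $\xi\in[0,a_j]$, we have $\min(\xi,a_j-\xi)\le2(\xi-\xi^2/a_j)$. The lemma follows with $\eta_j$ a constant multiple of $\beta_j+\epsilon_j+a_j\epsilon$. ∎
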